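\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\by}{\mathbf y}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bV}{\mathbf V_0}
\newcommand{\bW}{\mathbf W}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
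\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Sharp Semigroup Well-posedness Criterion for a Linearized, Compressible Fluid with an Elastic Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a clamped plate coupled to a viscous compressible fluid which is linearized about an ambient flow $\bU$. Avalos, Geredeli and Webster proved semigroup well-posedness when the fluid domain is convex and $\bU\in\bH^3$ is tangent to the boundary. We give a necessary and sufficient condition, valid on every bounded Lipschitz domain, with or without a material derivative in the coupling. The system is well-posed exactly when the scalar transport equation for $\bU$ is. For $\bU\in\bH^1$ this means that the continuity equation for $-\bU$, with no boundary flux and initial value one, has a bounded nonnegative solution. For the pure velocity coupling, the estimate $\|e^{\cA t}\|\le e^{\omega t}$ holds if and only if $\bU\cdot\bn\ge0$ and $\dv\bU\le2\omega$. Examples show that the resulting Sobolev thresholds are optimal. Under the original hypotheses we also compute the essential norm of the semigroup: it is the norm of the transport semigroup multiplied by $e^{-t/(2\nu+\lambda)}$. Our estimates give exponential stability for all tangent solenoidal $\bH^1$ fields, and exponential growth for strongly expanding fields.
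\end{abstract}

\section{Introduction}

A thin panel in the wall of a gas-filled cavity is loaded by the gas, and its motion in turn drives the gas. For a viscous compressible gas, small oscillations are described by a plate equation, a parabolic system for the velocity, and a first order equation for the pressure. Chueshov \cite{Chu} analyzed this interaction for a gas at rest. If the gas moves with an ambient velocity $\bU$, the pressure equation acquires the unbounded term $\bU\cdot\nabla p$, and viscosity does not regularize the pressure.

Avalos, Geredeli and Webster \cite{AGW1} handled this term on bounded convex domains, for fields $\bU\in\bH^3$ with $\bU\cdot\bn=0$. They showed that the dynamics operator $\cA$ generates a $C_0$-semigroup on the finite energy space, and that
\begin{equation}\label{old}
\|e^{\cA t}\|\le\exp\Big(\frac t2\|\dv\bU\|_\infty\Big).
\end{equation}
Two questions arise from this theorem. For which domains and fields does the semigroup exist? And how much of the growth allowed by \eqref{old} actually occurs?

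We answer the first question completely for $\bU\in\bH^1$ on Lipschitz domains. The velocity and the plate turn out to play no part in the answer: the transport of the pressure is the only possible obstruction. For the second question we find the optimal exponent in estimates of the form \eqref{old}. In the setting of \cite{AGW1} we then determine the exact size of the semigroup modulo compact operators.

Section \ref{model} introduces the model, Section \ref{results} states the results, and Section \ref{review} compares them with earlier work. The generation theorem is proved in Section \ref{proof}, and the essential norm is computed in Section \ref{growth}. Section \ref{static} treats stationary states and long-time behavior. The Appendix contains what we need about the uncoupled pressure equation.

\subsection{Notation}
Points are written $x=(x',x_3)$. Function spaces are complex, coefficients are real, and boldface indicates vector fields. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\cO)$, adding the subscript $\Omega$ on the plate. The norm of $H^j(\cO)$ is $\|\cdot\|_j$. Norms of states and of operators are also denoted by $\|\cdot\|$. The essential norm of an operator $A$ on a Hilbert space is its distance to the compact operators. Equivalently,
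\begin{equation}\label{essdef}
\|A\|_\ess=\sup\Big\{\limsup_k\|A\by_k\|:\ \|\by_k\|\le1,\ \by_k\rightharpoonup0\Big\},
\end{equation}
and the $\by_k$ may be taken in any dense subspace.

\section{PDE Model}\label{model}

Let $\cO\subset\R^3$ be a bounded Lipschitz domain with outward normal $\bn$. The plate occupies a planar Lipschitz domain $\Omega\subset\{x_3=0\}$, which is a relatively open part of $\partial\cO$ with $\bn|_\Omega=\mathbf e_3$. The rigid wall is $S=\partial\cO\setminus\overline\Omega$. Fix $\nu>0$, $\lambda\ge0$ and $\eta>0$, and set
\[
\epsilon(\bu)=\tfrac12(\nabla\bu+\nabla\bu^T),\qquad\sigma(\bu)=2\nu\epsilon(\bu)+\lambda(\dv\bu)I .
\]
The pressure $p$, velocity $\bu$ and deflection $w$ satisfy, for $t>0$,
\begin{align}
&\begin{cases}
p_t+\bU\cdot\nabla p+\dv\bu=0&\text{in }\cO,\\
\bu_t+\bU\cdot\nabla\bu-\dv\sigma(\bu)+\eta\bu+\nabla p=0&\text{in }\cO,\\
(\sigma(\bu)\bn-p\bn)\cdot\boldsymbol\tau=0&\text{on }\partial\cO,\text{ for tangent }\boldsymbol\tau,\\
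\bu\cdot\bn=0&\text{on }S,\\
\bu\cdot\bn=w_t+\bb\cdot\nabla w&\text{on }\Omega,
\end{cases}\label{fluid}\\
&\begin{cases}
w_{tt}+\Delta^2w+[2\nu\partial_{x_3}u_3+\lambda\dv\bu-p]_\Omega=0&\text{on }\Omega,\\
w=|\nabla w|=0&\text{on }\partial\Omega .
\end{cases}\label{plate}
\end{align}
The choice $\bb=0$ gives the model of \cite{AGW1}. The choice $\bb=(U_1,U_2)|_\Omega$ gives the material derivative coupling of \cite{AGW2}. Our standing assumptions are
\begin{equation}\label{standing}
\bU\in\bL^3(\cO),\qquad\dv\bU\in L^2(\cO),\qquad\bb\in W^{1,r}(\Omega;\R^2)\ \text{ for some }r>2 .
\end{equation}
Every $\bU\in\bH^1(\cO)$ satisfies the first two. We use the spaces
\begin{align*}
\bV&=\{\bpsi\in\bH^1(\cO):\bpsi\cdot\bn=0\text{ on }\partial\cO\},\\
\bW&=\{(\bpsi,\beta)\in\bH^1(\cO)\times H^2_0(\Omega):\bpsi\cdot\bn=0\text{ on }S,\ \bpsi\cdot\bn=\beta\text{ on }\Omega\},
\end{align*}
and the forms
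\[
a(\bu,\bpsi)=(\sigma(\bu),\epsilon(\bpsi))+\eta(\bu,\bpsi),\qquad a_\bU(\bu,\bpsi)=a(\bu,\bpsi)+(\bU\cdot\nabla\bu,\bpsi).
\]
Both forms are bounded on $\bH^1(\cO)$, and $a$ is coercive there by Korn's inequality.

\section{Main Results}\label{results}

The finite energy space is
\[
\cH=L^2(\cO)\times\bL^2(\cO)\times H^2_0(\Omega)\times L^2(\Omega),\qquad\|\by\|^2=\|p\|^2+\|\bu\|^2+\|\Delta w\|_\Omega^2+\|v\|_\Omega^2,
\]
where $\by=(p,\bu,w,v)$. For $p\in L^2(\cO)$ we read $\bU\cdot\nabla p$ as the distribution $\dv(p\bU)-p\dv\bU$ in $\cO$. This defines the closed operator
\[
Tp=\bU\cdot\nabla p,\qquad D(T)=\{p\in L^2(\cO):\bU\cdot\nabla p\in L^2(\cO)\}.
\]
We say that $\by\in D(\cA)$ and $\cA\by=(f,\mathbf g,v,h)\in\cH$ if the following hold.
\begin{enumerate}
\item[(A.i)] $p\in D(T)$ and $f=-Tp-\dv\bu$.
\item[(A.ii)] $\bu\in\bH^1(\cO)$ and $v\in H^2_0(\Omega)$, with $\bu\cdot\bn=0$ on $S$ and $\bu\cdot\bn=v+\bb\cdot\nabla w$ on $\Omega$.
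\item[(A.iii)] For all $(\bpsi,\beta)\in\bW$,
\[
(\mathbf g,\bpsi)+(h,\beta)_\Omega+a_\bU(\bu,\bpsi)+(\Delta w,\Delta\beta)_\Omega=(p,\dv\bpsi).
\]
\end{enumerate}
By Lemma \ref{lift} below, $\bW$ is dense in $\bL^2(\cO)\times L^2(\Omega)$, so $\mathbf g$ and $h$ are uniquely determined.

For bounded $\bU$ this is the operator of \cite{AGW1,AGW2}. Indeed, compactly supported $\bpsi$ give the momentum equation, and hence the trace $\sigma(\bu)\bn-p\bn\in\bH^{-1/2}(\partial\cO)$. General $\bpsi\in\bV$ then give the slip condition, and the remaining test pairs give the plate equation. Each of these steps is reversible.

We say that $\bU$ has \emph{bounded compression} if, for some $t_0>0$, there is a nonnegative, bounded, weak-$*$ continuous $\rho:[0,t_0]\to L^\infty(\cO)$ such that
\begin{equation}\label{density}
\int_\cO\rho(t)\phi\,dx=\int_\cO\phi\,dx-\int_0^t\!\!\int_\cO\rho\,\bU\cdot\nabla\phi\,dx\,ds\qquad\text{for all }\phi\in C^\infty(\overline\cO),\ t\le t_0 .
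\end{equation}
Thus $\rho$ is the density obtained when Lebesgue measure is carried by $-\bU$.

\begin{theorem}\label{main}
Assume \eqref{standing}.
\begin{enumerate}
\item[(i)] $\cA$ generates a $C_0$-semigroup on $\cH$ if and only if $-T$ generates a $C_0$-semigroup on $L^2(\cO)$.
\item[(ii)] Let $\bU\in\bH^1(\cO)$. Then $\cA$ generates a $C_0$-semigroup if and only if $\bU$ has bounded compression. For this it is necessary that $\bU\cdot\bn\ge0$ on $\partial\cO$. It is sufficient that, in addition, $\dv(m\bU)\le Cm$ in $\mathcal D'(\cO)$ for some constant $C$ and some positive $m$ with $m,1/m\in L^\infty(\cO)$.
\item[(iii)] Let $\bU\in\bH^1(\cO)$, $\bb=0$ and $\omega\in\R$. Then $\cA$ generates a $C_0$-semigroup with $\|e^{\cA t}\|\le e^{\omega t}$ for all $t\ge0$ if and only if
\[
\bU\cdot\bn\ge0\ \text{ a.e. on }\partial\cO\qquad\text{and}\qquad\dv\bU\le2\omega\ \text{ a.e. in }\cO .
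\]
\end{enumerate}
\end{theorem}

The sufficient condition in (ii) covers every $\bU\in\bV$ which solves the steady mass balance $\dv(m\bU)=0$ with a density bounded above and away from zero. Neither $\bU$ nor $\dv\bU$ has to be bounded. In the Sobolev scale we obtain two exact thresholds.

\begin{corollary}\label{thresholds}
\begin{enumerate}
\item[(i)] $\cA$ is a generator for every $\bU\in\bV\cap\bH^s(\cO)$ if $s>5/2$. It is not a generator for a certain compactly supported $\bU\in\bH^{5/2}(\cO)$.
\item[(ii)] $\cA$ is a generator for every solenoidal $\bU\in\bV$. It is not a generator for a certain bounded, compactly supported, solenoidal $\bU$ which belongs to $\bH^s(\cO)$ for all $s<1$.
\end{enumerate}
\end{corollary}

We turn to the size of the semigroup. Put
\[
\gamma=\frac1{2\nu+\lambda}.
\]
If $\bU\in\bV\cap\bW^{2,q}(\cO)$ with $q>3$, then $\bU$ has a $C^1$ flow $X_t$ on $\overline\cO$. This class contains $\bV\cap\bH^s(\cO)$ for all $s>5/2$, and so contains the fields of \cite{AGW1}.

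\begin{theorem}\label{ess}
Let $\bU\in\bH^1(\cO)$ have bounded compression, and let $t>0$.
\begin{enumerate}
\item[(i)] $\|e^{\cA t}\|_\ess\ge e^{-\gamma t}\|e^{-tT}\|$.
\item[(ii)] If $\bU\in\bV$ and $\dv\bU\le2\omega$, then $\|e^{\cA t}\|_\ess\le e^{(\omega-\gamma_\cO)t}$. Here $\gamma_\cO>0$ depends only on $\cO$, $\nu$ and $\lambda$, and $\gamma_\cO=\gamma$ if $\cO$ is convex.
\item[(iii)] If $\cO$ is convex and $\bU\in\bV\cap\bW^{2,q}(\cO)$ with $q>3$, then equality holds in {\rm(i)}:
\begin{equation}\label{formula}
\|e^{\cA t}\|_\ess=\exp\Big(-\frac t{2\nu+\lambda}+\frac12\max_{x\in\overline\cO}\int_0^t(\dv\bU)(X_sx)\,ds\Big).
\end{equation}
\end{enumerate}
\end{theorem}

By (i) and (ii), on a convex domain $\|e^{\cA t}\|_\ess=e^{-\gamma t}$ for every solenoidal $\bU\in\bV$. In the next statement $\omega_0=\lim_{t\to\infty}t^{-1}\log\|e^{\cA t}\|$ is the growth bound, and $w_*\in H^2_0(\Omega)$ solves $\Delta^2w_*=1$.

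\begin{corollary}\label{longtime}
Let $\bb=0$ and $\bU\in\bV$, and suppose that $\omega:=\frac12\operatorname{ess\,sup}\dv\bU$ is finite.
\begin{enumerate}
\item[(i)] If $\dv\bU=0$, then $\|e^{\cA t}-\mathcal P\|\le Me^{-\delta t}$ for some $M,\delta>0$. Here $\mathcal P$ is the orthogonal projection onto the span of $(1,0,w_*,0)$.
\item[(ii)] If $\dv\bU\not\equiv0$, then $\omega_0<\omega$.
\item[(iii)] If $\bU\in\bW^{2,q}(\cO)$ with $q>3$ and $\bU(x_0)=0$, then $\omega_0\ge\frac12\dv\bU(x_0)-\gamma$. In particular, some solutions grow exponentially if $\dv\bU(x_0)>2\gamma$.
\end{enumerate}
\end{corollary}

\begin{remark}
The two quantitative questions that we leave open are whether equality holds in Theorem \ref{ess}(i) for all rough, non-solenoidal fields on convex domains, and where the isolated eigenvalues lie that may place $\omega_0$ above the essential growth rate.
\end{remark}

\section{Discussion of Main Results in Relation to the Literature}\label{review}

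The closest earlier results are the following.

\begin{itemize}
\item \textbf{Generation.} The theorem of \cite{AGW1} rests on Beir\~ao da Veiga's elliptic regularization of the static pressure equation \cite{dV}, which is where convexity and $\bH^3$ regularity enter. The material derivative coupling is treated in \cite{AGW2} under the same hypotheses, together with $\partial\Omega\in C^2$ and $\bU|_\Omega\in C^2(\overline\Omega)$. Both generation results are special cases of Theorem \ref{main}(ii), and \eqref{old} follows from Theorem \ref{main}(iii).

\item \textbf{Less regular fields.} Geredeli \cite{Ger} constructs a bounded semigroup, on a subspace of codimension one, for a variant of the system with additional terms. There $\bU\in\bV$, the quantity $\|\bU\|_\infty+\|\dv\bU\|_\infty+\|\bU|_\Omega\|_{C^2}$ must be small, and $\cO$ is a curvilinear polyhedron with convex edges and corners. We know of no earlier necessary condition for well-posedness.

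\item \textbf{Stability.} Avalos and Geredeli \cite{AG} prove Corollary \ref{longtime}(i) for solenoidal $\bU\in\bV\cap\bH^3$, on convex domains with wedge angles below $2\pi/3$. See \cite{Ger2} for a time domain approach to decay. Our version needs only an $\bH^1$ field and a Lipschitz domain.
\end{itemize}

Several of our tools are borrowed. Subtracting a lift of $\bb\cdot\nabla w$ from the velocity is in the spirit of the modified inner product of \cite{AGW2}. The Neumann multiplier in Lemma \ref{rightinv} goes back, for this model, to \cite{Chu}. The Appendix uses the renormalization theory of DiPerna and Lions \cite{DL}, developed on bounded domains by Boyer \cite{Boy}, and the duality with a density familiar from nearly incompressible fields \cite{DeL}. For solenoidal fields on $\R^d$, the relation between renormalization and the transport generator is studied in \cite{Pan,GKPZ}. The example in Corollary \ref{thresholds}(ii) is adapted from Alberti, Bianchini and Crippa \cite{ABC1,ABC2}.

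The constant $\gamma$ comes from the effective viscous flux $(2\nu+\lambda)\dv\bu-p$, whose compactness is central in \cite{Lions}. The essential spectrum of a linearized Navier--Stokes operator without a plate is determined in \cite{FFMM}. Formula \eqref{formula} may be compared with Vishik's description of the essential spectral radius for the linearized Euler equations by a Lyapunov exponent \cite{Vis}.

\section{The Proof of Theorem \ref{main}}\label{proof}

We first apply the Lumer--Phillips theorem to the system in which the pressure is frozen in time. We then restore the two terms of the pressure equation, one at a time.

\subsection{Lifting the Plate Data}

\begin{lemma}\label{lift}
There is a linear map $E$, bounded from $H^j_0(\Omega)$ to $\bH^j(\cO)$ for $j=0,1,2$, such that $Eg=g\bn$ on $\Omega$ and $Eg=0$ on $S$ for $g\in H^1_0(\Omega)$. The map $Lw=E(\bb\cdot\nabla w)$ is bounded from $H^2_0(\Omega)$ to $\bH^1(\cO)$, and
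\begin{equation}\label{Lweak}
|(Lv,\bpsi)|\le C\|v\|_\Omega\|\bpsi\|_1\qquad\text{for }v\in H^2_0(\Omega),\ \bpsi\in\bH^1(\cO).
\end{equation}
\end{lemma}

\begin{proof}
Let $d(x')=\dist(x',\partial\Omega)$. Nearby points of a Lipschitz boundary are joined, within the boundary, by a curve of length comparable to their distance. Such a curve can leave $\Omega$ only through $\partial\Omega$. Hence $\dist((x',0),\partial\cO\setminus\Omega)\ge c\,d(x')$ for $x'\in\Omega$.

Let $\delta$ be a small multiple of the regularized distance \cite[Chapter VI]{Stein}, so that $\delta\asymp d$, $\delta<cd$ and $|\nabla^j\delta|\le Cd^{1-j}$. Then the set $\{x'\in\Omega,\ -\delta(x')<x_3<0\}$ lies in $\cO$. On this set put $\chi=\chi_0(x_3/\delta(x'))$, where $\chi_0$ is smooth, equals $1$ near $0$, and vanishes on $(-\infty,-\frac12]$. Extend $\chi$ by zero to $\cO$, and define $Eg=\chi(x)g(x')\mathbf e_3$. Since $|\nabla^j\chi|\le Cd^{-j}$, Hardy's inequality gives, for $g\in C_c^\infty(\Omega)$,
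\[
\|Eg\|_j^2\le C\sum_{i\le j}\int_\Omega d^{1-2(j-i)}|\nabla^ig|^2\,dx'\le C\|g\|^2_{H^j(\Omega)} .
\]
The traces are as stated. Multiplication by $\bb$ is bounded on $H^1(\Omega)$ and on $H^1_0(\Omega)$, so $L$ is bounded.

For smooth $\bpsi$ let $\Psi(x')=\int_{-\delta}^0\chi\psi_3\,dx_3$. Then
\[
|\Psi|+|\nabla\Psi|\le C\int_{-\delta}^0\big(|\nabla\bpsi|+\delta^{-1}|\bpsi|\big)dx_3\le C|\bpsi(x',0)|+C\int_{-\delta}^0|\nabla\bpsi|\,dx_3 .
\]
Thus $\|\Psi\|_{H^1(\Omega)}\le C\|\bpsi\|_1$ by the trace theorem. Now \eqref{Lweak} follows from
\[
(Lv,\bpsi)=(\bb\cdot\nabla v,\Psi)_\Omega=-(v,\dv(\bb\Psi))_\Omega .\qedhere
\]
\end{proof}

\subsection{Dissipativity}

Let $\cB$ be the operator defined by (A.ii) and (A.iii) alone, with $\cB\by=(0,\mathbf g,v,h)$. For $\by\in\cH$ write
\[
\bz=\bu-Lw,\qquad e(\by)=\tfrac12\big(\|\bz\|^2+\|\Delta w\|_\Omega^2+\|v\|_\Omega^2\big),\qquad\|\by\|_*^2=\|p\|^2+2e(\by).
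\]
Then $\|\cdot\|_*$ is an equivalent Hilbert norm on $\cH$, and (A.ii) says that $(\bz,v)\in\bW$. Using this pair in (A.iii), we get for $\by\in D(\cB)$
\begin{equation}\label{ident}
\begin{aligned}
\re(\cB\by,\by)_*&=\re\big[(\mathbf g-Lv,\bz)+(\Delta v,\Delta w)_\Omega+(h,v)_\Omega\big]\\
&=-a(\bz,\bz)+\re(p,\dv\bz)-\ell(\by),
\end{aligned}
\end{equation}
where $\ell(\by)=\re[a(Lw,\bz)+(Lv,\bz)+(\bU\cdot\nabla\bu,\bz)]$. Lemma \ref{lift} gives
\begin{equation}\label{ell}
|\ell(\by)|\le C(\|\Delta w\|_\Omega+\|v\|_\Omega)\|\bz\|_1+C\|\bu\|_1\,\big\||\bU|\bz\big\| .
\end{equation}
Splitting $\bU$ into a bounded part and a part which is small in $\bL^3$, we have
\begin{equation}\label{small}
\big\||\bU|\bz\big\|\le\eps\|\bz\|_1+C_\eps\|\bz\|\qquad\text{for every }\eps>0 .
\end{equation}
Since $\|\bu\|_1\le\|\bz\|_1+C\|\Delta w\|_\Omega$, Korn's and Young's inequalities yield
\begin{equation}\label{diss}
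\re(\cB\by,\by)_*\le-c\|\bu\|_1^2+C\|\by\|_*^2 .
\end{equation}

Suppose now that $\by\in C^1([0,t];\cH)$ takes values in $D(\cB)$, and that $\by'$ and $\cB\by$ have the same last three components. Then $\frac d{ds}e(\by)=\re(\cB\by,\by)_*$, and so
\begin{equation}\label{energy}
e(\by(t))+c\int_0^t\|\bu\|_1^2\,ds\le e(\by(0))+C\int_0^t\big(\|p\|^2+e(\by)\big)ds .
\end{equation}
No equation for $p$ has been used here.

\subsection{Maximality}

Given $(f_1,\mathbf f_2,f_3,f_4)\in\cH$, we solve $(\xi-\cB)\by=(f_1,\mathbf f_2,f_3,f_4)$ for large $\xi>0$. Necessarily $p=f_1/\xi$ and $w=(v+f_3)/\xi$. With $\bu=\bz+Lw$, condition (A.iii) becomes a variational problem for $(\bz,v)\in\bW$. Its right side is a bounded functional, and its left side is the bounded form
\[
\xi(\bz,\bpsi)+\xi(v,\beta)_\Omega+(Lv,\bpsi)+a_\bU(\bz+\xi^{-1}Lv,\bpsi)+\xi^{-1}(\Delta v,\Delta\beta)_\Omega .
\]
By \eqref{Lweak} and \eqref{small}, the real part of this form at $(\bpsi,\beta)=(\bz,v)$ is at least
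\[
(\xi-C)\|\bz\|^2+\xi\|v\|_\Omega^2+c\|\bz\|_1^2+\xi^{-1}\|\Delta v\|_\Omega^2-C\big(\|v\|_\Omega+\xi^{-1}\|\Delta v\|_\Omega\big)\|\bz\|_1 .
\]
For large $\xi$ the last term is absorbed by Young's inequality, and the Lax--Milgram theorem provides a solution. Together with \eqref{diss}, this shows that a shift of $\cB$ is maximal dissipative for $\|\cdot\|_*$. Hence $\cB$ generates a $C_0$-semigroup \cite[Section 1.4]{Pazy}.

\subsection{Restoring the Pressure Equation}

We use two standard facts.
\begin{enumerate}
\item[(F1)] (Miyadera--Voigt; \cite[Corollary III.3.16]{EN}.) Let $A$ be a generator, and let $C$ be bounded from $D(A)$, with the graph norm, into the state space. If $\int_0^{t}\|Ce^{As}\by\|\,ds\le\frac12\|\by\|$ on $D(A)$ for some $t>0$, then $A+C$ with domain $D(A)$ is a generator.
\item[(F2)] (\cite[Theorem 3.1.7]{ABHN}.) Suppose that, for all large $\xi$, $(\xi-A)^{-1}$ exists and is the Laplace transform of a strongly continuous, exponentially bounded family of operators. Then this family is a $C_0$-semigroup with generator $A$.
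\end{enumerate}
The next proposition contains Theorem \ref{main}(i).

\begin{proposition}\label{reduction}
Let $T$ be any closed operator in $L^2(\cO)$, and define $\cA$ by {\rm(A.i)--(A.iii)}. Then $\cA$ is a generator if and only if $-T$ is.
\end{proposition}

\begin{proof}
Write $Jp=(p,0,0,0)$, so that $J^*\by=p$. On $D(\cA)$ define
\[
\mathcal C\by=J\dv\bu,\qquad\cA_1\by=\cA\by+\mathcal C\by=\cB\by-JTp .
\]

\noindent\textbf{STEP 1}: \emph{$\cA$ is a generator if and only if $\cA_1$ is.} Suppose that one of them, call it $\mathcal G$, is a generator. The last three components of $\mathcal G\by$ and $\cB\by$ agree. Hence \eqref{diss} gives $\|\mathcal C\by\|\le C(\|\by\|+\|\mathcal G\by\|)$. Moreover, \eqref{energy} applies to $e^{\mathcal Gs}\by$ for $\by\in D(\mathcal G)$, and gives $\int_0^1\|\mathcal Ce^{\mathcal Gs}\by\|^2ds\le C\|\by\|^2$. Therefore
\[
\int_0^t\|\mathcal Ce^{\mathcal Gs}\by\|\,ds\le C\sqrt t\,\|\by\|\qquad(t\le1).
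\]
By (F1), both $\mathcal G+\mathcal C$ and $\mathcal G-\mathcal C$ are generators.

\smallskip\noindent\textbf{STEP 2}: \emph{The resolvent of $\cA_1$.} For large $\xi$, the equation $(\xi-\cA_1)\by=(f_1,\mathbf f_2,f_3,f_4)$ is equivalent to
\begin{equation}\label{resolvent}
(\xi+T)p=f_1,\qquad\by=(\xi-\cB)^{-1}(\xi p,\mathbf f_2,f_3,f_4).
\end{equation}
Thus $\xi-\cA_1$ is invertible exactly when $\xi+T$ is, and then $(\xi+T)^{-1}=J^*(\xi-\cA_1)^{-1}J$. If $\cA_1$ is a generator, the right side is the Laplace transform of $J^*e^{\cA_1t}J$. So $-T$ is a generator by (F2).

\smallskip\noindent\textbf{STEP 3}: \emph{The converse.} Let $-T$ be a generator. By \eqref{resolvent}, $\xi(\xi-\cA_1)^{-1}\to I$ strongly as $\xi\to\infty$, so $D(\cA_1^2)$ is dense. If $\by_0\in D(\cA_1^2)$, then $p_0=J^*\by_0\in D(T^2)$, and $p(t)=e^{-tT}p_0$ is of class $C^2$. Hence the problem
\[
\by'=\cB\by+Jp'(t),\qquad\by(0)=\by_0,
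\]
has a classical solution \cite[Corollary 4.2.5]{Pazy}. Its first component is $p(t)$, so $\by'=\cA_1\by$.

By \eqref{energy} and Gronwall's inequality, $\|\by(t)\|\le Me^{Kt}\|\by_0\|$, with $M$ and $K$ independent of $\by_0$. The maps $\by_0\mapsto\by(t)$ therefore extend to a strongly continuous, exponentially bounded family on $\cH$. Integrating
\[
\frac d{dt}\big[e^{-\xi t}(\xi-\cA_1)^{-1}\by(t)\big]=-e^{-\xi t}\by(t)
\]
shows that the Laplace transform of this family is $(\xi-\cA_1)^{-1}$. By (F2), $\cA_1$ is a generator.
\end{proof}

\begin{remark}
The freedom in $T$ has two further uses. If $\bU$ is Lipschitz and enters $\cO$ somewhere, we may take for $-T$ the generator of transport along characteristics with zero inflow data. If $\bU$ is a bounded tangent $BV$ field with bounded divergence, we may take the generator of composition with Ambrosio's flow \cite{Amb}. In both cases the corresponding coupled system is well-posed.
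\end{remark}

\subsection{Completion of the Proof}

Part (ii) of Theorem \ref{main} follows from part (i) and Theorem \ref{transport}(a),(b) of the Appendix.

For part (iii), assume first that $\bU\cdot\bn\ge0$ and $\dv\bU\le2\omega$. Then $\omega\ge0$ by the divergence theorem, and $\cA$ is a generator by part (ii). Theorem \ref{transport}(b) with $m=1$ gives $-\re(Tp,p)\le\omega\|p\|^2$. Also
\[
-2\re(\bU\cdot\nabla\bu,\bu)=\int_\cO(\dv\bU)|\bu|^2-\int_{\partial\cO}(\bU\cdot\bn)|\bu|^2\le2\omega\|\bu\|^2 .
\]
Since $\bb=0$, we have $L=0$, and \eqref{ident} yields
\begin{equation}\label{sharpdiss}
\re(\cA\by,\by)\le\omega\big(\|p\|^2+\|\bu\|^2\big)-a(\bu,\bu)\le\omega\|\by\|^2 .
\end{equation}
Hence $\|e^{\cA t}\|\le e^{\omega t}$.

Conversely, suppose that this estimate holds. Then $\bU\cdot\bn\ge0$ by part (ii). For $p\in C_c^\infty(\cO)$ the state $\by=(p,0,0,0)$ belongs to $D(\cA)$, and
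\[
\frac12\int_\cO(\dv\bU)|p|^2=\re(\cA\by,\by)\le\omega\|p\|^2 .
\]
Hence $\dv\bU\le2\omega$. \qed

\subsection{The Proof of Corollary \ref{thresholds}}

In both positive statements $\dv\bU$ is bounded, so Theorem \ref{main}(ii) applies with $m=1$. For the examples it suffices to show that $-T$ is not a generator.

(i) Translate an interior point of $\cO$ to the origin, and let
\[
\bU(x)=\zeta(x)\,x\log\log(1/|x|),
\]
where $\zeta$ is a smooth cutoff with small support, equal to $1$ near $0$. Near the origin, $|\nabla^3\bU|\le C|x|^{-2}/\log(1/|x|)$. Thus $\bU\in\bW^{3,3/2}(\R^3)\subset\bH^{5/2}(\R^3)$. Also $\dv\bU\to+\infty$ as $x\to0$.

Along a trajectory near the origin, $l=\log(1/|x|)$ satisfies $l'=-\log l$. So trajectories starting close to $0$ stay close to $0$, without reaching it, for $0\le t\le1$. If $p_0$ is smooth and supported in a small punctured ball, then $p(t)=p_0\circ X_{-t}$ is a classical solution of $p'=-Tp$, and
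\[
\|p(1)\|^2=\int|p_0(x)|^2\exp\Big(\int_0^1(\dv\bU)(X_sx)\,ds\Big)dx .
\]
The ratio $\|p(1)\|/\|p_0\|$ tends to infinity as the ball shrinks. This is impossible for a $C_0$-semigroup.

(ii) By \cite{ABC1,ABC2} there is a compactly supported solenoidal field $\mathbf c$ on $\R^2$, of class $C^{0,\alpha}$ for every $\alpha<1$, for which $q_t+\mathbf c\cdot\nabla q=0$ has a nonzero bounded weak solution with $q(0)=0$. This solution vanishes off the support of $\mathbf c$. After scaling and translation, choose a smooth cutoff $\zeta$, equal to $1$ on an interval $I$, such that $\bU=\zeta(x_3)(\mathbf c(x'),0)$ has compact support in $\cO$. This field is solenoidal and belongs to $\bH^s$ for all $s<1$.

The function $p=1_I(x_3)q(t,x')$ is a weak solution of $p_t+\bU\cdot\nabla p=0$ with zero initial value. Therefore $P(t)=\int_0^t(t-s)p(s)\,ds$ is a nonzero classical solution of $P'=-TP$ with $P(0)=0$. Again this is impossible for a generator. \qed

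\section{The Proof of Theorem \ref{ess}}\label{growth}

Throughout this section $\bU\in\bH^1(\cO)$ has bounded compression, $G(s)=e^{-sT}$, and $\rho(s)=G(s)^*1$ is the density from Theorem \ref{transport}. Fix $t>0$.

In view of \eqref{essdef}, we consider solutions $\by_k(s)=e^{\cA s}\by_k(0)$ with $\by_k(0)\in D(\cA)$ and $\by_k(0)\rightharpoonup0$. The index $k$ is suppressed, limits refer to $k\to\infty$, and integrals in $s$ are over $(0,t)$. The states $\by(s)$ are uniformly bounded, and they converge weakly to zero for each $s$. By \eqref{energy}, $\bu$ and $\bz$ are bounded in $L^2(0,t;\bH^1)$. The pressure equation gives
\begin{equation}\label{duhamel}
\frac d{ds}\,G(t-s)p(s)=-G(t-s)\dv\bu(s).
\end{equation}

\subsection{Compactness of the Velocity and the Plate}

\begin{lemma}\label{compact}
\begin{enumerate}
\item[(a)] $\bu\to0$ in $L^2(0,t;\bL^4)$, $w\to0$ in $L^2(0,t;H^2_0)$, and $\bu-\bz\to0$ in $L^2(0,t;\bH^1)$.
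\item[(b)] $(\bu,w,v)(t)\to0$ in the energy norm, and for $\theta\in C^1_c(0,t)$,
\begin{equation}\label{bal}
\int\theta\,\big[a(\bz,\bz)-\re(p,\dv\bz)\big]ds\to0 .
\end{equation}
\item[(c)] Let $\bpsi=\bpsi_k\in H^1(0,t;\bL^2)$ be bounded in $L^\infty(0,t;\bV)$, with $\bpsi(s)\rightharpoonup0$ for each $s$. Suppose that $\bpsi'$ is bounded in $L^2(0,t;\bL^{4/3})$. Then for $\theta\in L^2(0,t)$,
\begin{equation}\label{mult}
\int\theta\,\big[a(\bz,\bpsi)-(p,\dv\bpsi)\big]ds\to0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The embedding $\bL^2\subset(\bH^1)'$ is compact. By dominated convergence, $\bu,\bz\to0$ in $L^2(0,t;(\bH^1)')$. Interpolation with the $\bH^1$ bound gives convergence in $L^2(0,t;\bL^4)$. The trace inequality $\|v\|_\Omega^2\le C\|\bz\|\|\bz\|_1$ then gives $v\to0$ in $L^2(0,t;L^2(\Omega))$.

Testing (A.iii) with $(Ew,w)$ and integrating in time, we obtain
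\[
\int\|\Delta w\|_\Omega^2\,ds=-\big[(\bu,Ew)+(v,w)_\Omega\big]_0^t+\int\big[(\bu,Ev)+\|v\|_\Omega^2-a_\bU(\bu,Ew)+(p,\dv Ew)\big]ds .
\]
For each $s$, $w(s)\to0$ in $H^1_0(\Omega)$, and these norms are uniformly bounded. So the right side tends to zero. Finally, $\bu-\bz=Lw$.

(b) By (a) and \eqref{ell}, both $e(\by)$ and $\ell(\by)$ tend to zero in $L^1(0,t)$. Multiplying \eqref{ident} by $\theta$ and integrating by parts gives \eqref{bal}. The same identity gives $\frac d{ds}e(\by)\le C+|\ell(\by)|$. Hence, for $0<\delta<t$,
\[
e(\by(t))\le\frac1\delta\int_{t-\delta}^te(\by)\,ds+C\delta+\int|\ell(\by)|\,ds .
\]
Let $k\to\infty$, and then $\delta\to0$.

(c) The bracket is bounded in $L^2(0,t)$, so we may assume $\theta\in C^1_c(0,t)$. Testing (A.iii) with $(\bpsi,0)$ gives
\[
\int\theta\big[a(\bu,\bpsi)-(p,\dv\bpsi)\big]ds=\int(\bu,(\theta\bpsi)')\,ds-\int\theta\,(\bU\cdot\nabla\bu,\bpsi)\,ds .
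\]
The first term on the right tends to zero by (a). So does the second, because $\bU\in\bL^4$ and $\bpsi\to0$ in $L^2(0,t;\bL^4)$ by compactness. By (a) we may replace $\bu$ with $\bz$ on the left.
\end{proof}

Thus only $\|p(t)\|$ matters for the essential norm. We estimate it with three choices of the multiplier $\bpsi$.

\subsection{The Lower Bound}

Let $A\subset\cO$ have positive measure, and put
\[
\phi=|A|^{-1/2}1_Ae^{ikx_1},\qquad q=G(t)\phi,\qquad f(s)=G(t-s)^*q .
\]
Then $\|\phi\|=1$ and $\phi\rightharpoonup0$. By Theorem \ref{transport}(a), $\|q\|^2=\kappa^2:=|A|^{-1}\int_A\rho(t)$ for all $k$, and $f$ is bounded in $L^\infty((0,t)\times\cO)$ uniformly in $k$. Moreover, $f(s)\rightharpoonup0$ for each $s$, and $f_s+\dv(f\bU)=0$ in distributions. Choose $\by(0)\in D(\cA)$ with $\|\by(0)\|=1$ and $\by(0)-(\phi,0,0,0)\to0$.

For real $\zeta\in C_c^\infty(\cO)$ let $\bpsi=\zeta\nabla\Delta^{-1}(\zeta f)$, where $\Delta^{-1}$ is the Newtonian potential. Then
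\[
\bpsi'=-\zeta\nabla\Delta^{-1}\big[\dv(\zeta f\bU)-f\,\bU\cdot\nabla\zeta\big]
\]
is bounded in $L^\infty(0,t;\bL^2)$, so Lemma \ref{compact}(c) applies. By Rellich's theorem, $\bpsi$, $\curl\bpsi$ and $\dv\bpsi-\zeta^2f$ tend to zero in $L^2((0,t)\times\cO)$. Since $\bpsi$ has compact support,
\[
a(\bz,\bpsi)=\gamma^{-1}(\dv\bz,\dv\bpsi)+\nu(\curl\bz,\curl\bpsi)+\eta(\bz,\bpsi).
\]
Thus \eqref{mult} gives $\int e^{\gamma s}(\dv\bu-\gamma p,\zeta^2f)\,ds\to0$. Because $f$ is uniformly bounded, we can let $\zeta\to1$ boundedly and remove the cutoff.

By \eqref{duhamel}, $\frac d{ds}[e^{\gamma s}(p,f)]=-e^{\gamma s}(\dv\bu-\gamma p,f)$. Hence
\[
e^{\gamma t}(p(t),q)=(G(t)p(0),q)+o(1)=\kappa^2+o(1),
\]
and so $\liminf\|p(t)\|\ge e^{-\gamma t}\kappa$. The supremum of $\kappa^2$ over all $A$ is $\|\rho(t)\|_\infty=\|G(t)\|^2$. This proves Theorem \ref{ess}(i).

\subsection{The Upper Bound for Rough Fields}

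Let $f_\cO$ denote the mean value of $f$ over $\cO$.

\begin{lemma}\label{rightinv}
There are $\gamma_\cO>0$ and a bounded operator $N:L^2(\cO)\to\bV$ such that
\[
\dv Nf=f-f_\cO,\qquad(\sigma(Nf),\epsilon(Nf))\le\gamma_\cO^{-1}\|f\|^2,\qquad\|Nf\|_{\bL^{4/3}}\le C\|f\|_{(W^{1,4}(\cO))'} .
\]
If $\cO$ is convex, one can take $\gamma_\cO=\gamma$.
\end{lemma}

\begin{proof}
On a Lipschitz domain, apply Bogovski\u\i's right inverse of the divergence to $f-f_\cO$. That operator is bounded from $L^2$ to $\bH^1_0$, and from $(W^{1,4})'$ to $\bL^{4/3}$ \cite{GHH}.

On a convex domain, let $Nf=\nabla\phi$, where $\Delta\phi=f-f_\cO$ and $\partial_\bn\phi=0$. Then $\nabla\phi\in\bV$ and $\|\nabla^2\phi\|\le\|\Delta\phi\|$ (see \cite[Theorem 2.17]{ABDG} and its proof). This gives the second property with $\gamma_\cO=\gamma$. The Helmholtz projection is bounded on $\bL^4$ in convex domains \cite{GS}. So the gradient part $\nabla\pi$ of $\mathbf g\in\bL^4$, with $\pi_\cO=0$, satisfies $\|\pi\|_{W^{1,4}}\le C\|\mathbf g\|_{\bL^4}$. Since $(Nf,\mathbf g)=(\nabla\phi,\nabla\pi)=-(f,\pi)$, the third property follows.
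\end{proof}

Let $\bU\in\bV$ and $\dv\bU\le2\omega$. By Theorem \ref{transport}(c), $\|Tp\|_{(W^{1,4})'}\le C\|p\|$. Hence $\bpsi=Np$ satisfies the hypotheses of Lemma \ref{compact}(c). Expanding $a(\bz-\gamma_\cO Np,\bz-\gamma_\cO Np)\ge0$ gives
\[
a(\bz,\bz)\ge2\gamma_\cO\re a(\bz,Np)-\gamma_\cO\|p\|^2-\gamma_\cO^2\eta\|Np\|^2 .
\]
Here $Np(s)\to0$ in $\bL^2$ and $p_\cO(s)\to0$, boundedly in $s$. So \eqref{bal} and \eqref{mult} imply
\[
\liminf\int\theta\,\big[\re(p,\dv\bu)-\gamma_\cO\|p\|^2\big]ds\ge0\qquad\text{for }0\le\theta\in C^1_c(0,t).
\]
The bracket is bounded in $L^2(0,t)$, so the inequality also holds for $\theta=e^{2(\gamma_\cO-\omega)s}$. For this weight, $-\re(Tp,p)\le\omega\|p\|^2$ gives
\[
\frac d{ds}\big(\theta\|p\|^2\big)\le-2\theta\big[\re(p,\dv\bu)-\gamma_\cO\|p\|^2\big].
\]
Therefore $\limsup\|p(t)\|\le e^{(\omega-\gamma_\cO)t}\limsup\|p(0)\|$. With Lemma \ref{compact}(b), this proves Theorem \ref{ess}(ii).

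\subsection{The Exact Formula}

Now let $\cO$ be convex, and let $\bU\in\bV\cap\bW^{2,q}(\cO)$ with $q>3$. Define $R:L^2(\cO)\to\bV$ by
\[
a(Rf,\bphi)=(f,\dv\bphi)\qquad\text{for all }\bphi\in\bV,
\]
and put
\[
K=\dv R,\qquad F(f,\bphi)=(f,\dv\bphi)-a(Rf,\bphi)\quad\text{for }\bphi\in\bH^1(\cO).
\]
Thus $Rf$ is the static response to the pressure $f$ with a rigid wall. The form $F$ vanishes for $\bphi\in\bV$, and it measures the resulting load on the wall.

\medskip\noindent\textbf{STEP 1}: \emph{For $f\in D(T)$ and $\bphi\in\bH^2(\cO)$,}
\begin{equation}\label{slow}
\|RTf\|\le C\|f\|,\qquad|F(Tf,\bphi)|\le C\|f\|\|\bphi\|_2 .
\end{equation}
Let $|\tau|\le1$. Gronwall's inequality gives $\|X_\tau-\mathrm{id}\|_{W^{2,q}(\cO)}\le C|\tau|$. Put $\Pi_\tau\bpsi=(\nabla X_\tau)^{-1}\,\bpsi\circ X_\tau$, so that $\Pi_\tau\Pi_{-\tau}=I$. The $C^1$ diffeomorphism $X_\tau$ maps $\partial\cO$ onto itself, and hence tangent planes to tangent planes. Also, $W^{1,q}$ functions are multipliers of $H^1$. So $\Pi_\tau$ preserves $\bV$, and
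\begin{equation}\label{pull}
\|\Pi_\tau\bpsi-\bpsi\circ X_\tau\|+\|\nabla\Pi_\tau\bpsi-(\nabla\bpsi)\circ X_\tau\|\le C|\tau|\|\bpsi\|_1 .
\end{equation}
Since $\|g\circ X_\tau-g\|\le C|\tau|\|g\|_1$, it follows that
\begin{equation}\label{shift}
\|\Pi_\tau\bpsi-\bpsi\|_j\le C|\tau|\|\bpsi\|_{j+1}\qquad(j=0,1).
\end{equation}

Write $f_\tau=f\circ X_\tau$. Apply \eqref{pull} to $Rf$ and to $\Pi_{-\tau}\bphi$, and change variables, using $\det\nabla X_\tau=1+O(\tau)$. For $\bphi\in\bH^1$ this gives
\begin{equation}\label{inv}
\big|(f_\tau,\dv\bphi)-a(\Pi_\tau Rf,\bphi)-F(f,\Pi_{-\tau}\bphi)\big|\le C|\tau|\|f\|\|\bphi\|_1 .
\end{equation}
For $\bphi\in\bV$ the left side equals $|a(Rf_\tau-\Pi_\tau Rf,\bphi)|$. Hence $\|Rf_\tau-\Pi_\tau Rf\|_1\le C|\tau|\|f\|$. Combining this with \eqref{shift} and \eqref{inv}, we find
\begin{align*}
\|R(f_\tau-f)\|&\le C|\tau|\|f\|,\\
|F(f_\tau-f,\bphi)|&\le|F(f,\Pi_{-\tau}\bphi-\bphi)|+C|\tau|\|f\|\|\bphi\|_1\le C|\tau|\|f\|\|\bphi\|_2 .
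\end{align*}
By Theorem \ref{transport}(d), $(f_\tau-f)/\tau\to Tf$ in $L^2$ as $\tau\uparrow0$. This proves \eqref{slow}.

\medskip\noindent\textbf{STEP 2}: \emph{$\dv\bu-Kp\to0$ in $L^1(0,t;L^2(\cO))$.} By \eqref{slow}, $\bpsi=Rp$ satisfies the hypotheses of Lemma \ref{compact}(c). Since $a(Rp,Rp)=(p,\dv Rp)$, we have
\[
a(\bz-Rp,\bz-Rp)=\big[a(\bz,\bz)-\re(p,\dv\bz)\big]-\re\big[a(\bz,Rp)-(p,\dv Rp)\big]+\re F(p,\bz).
\]
Multiply by a nonnegative $\theta\in C^1_c(0,t)$ and integrate. The two brackets contribute $o(1)$, by \eqref{bal} and \eqref{mult}. In the last term $\bz-Ev\in\bV$ and $v=w'$, so
\[
\int\theta F(p,\bz)\,ds=\int F(\theta p,Ew')\,ds=-\int F((\theta p)',Ew)\,ds .
\]
By \eqref{slow} and Lemma \ref{lift}, this is at most $C\int(\|p\|+\|\bu\|_1)\|\Delta w\|_\Omega\,ds$ in modulus. That integral tends to zero by Lemma \ref{compact}(a).

Thus $\bu-Rp\to0$ in $L^2_{\rm loc}((0,t);\bH^1)$. As $\bu-Rp$ is also bounded in $L^2(0,t;\bH^1)$, the claim follows.

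\medskip\noindent\textbf{STEP 3}: \emph{If $f=f_k\rightharpoonup0$ in $L^2(\cO)$ and $0\le m\in C(\overline\cO)$, then}
\begin{equation}\label{garding}
\liminf\re(Kf-\gamma f,mf)\ge0 .
\end{equation}
First let $m=1$. We have $Nf\to0$ in $\bL^2$ and $f_\cO\to0$. So Lemma \ref{rightinv} gives
\[
(Kf,f)=a(Rf,Rf)\ge2\gamma\re a(Rf,Nf)-\gamma^2a(Nf,Nf)\ge\gamma\|f\|^2-o(1).
\]
By uniform approximation it remains to treat $m=\zeta^2$, with $\zeta$ real and smooth. The fields $\bphi=R(\zeta f)-\zeta Rf$ and $Rf$ tend to zero weakly in $\bV$, and so strongly in $\bL^2$. Terms in which a derivative falls on $\zeta$ are therefore $o(1)$, and
\[
a(\bphi,\bphi)=(\zeta f,\dv\bphi)-a(\zeta Rf,\bphi)=F(f,\zeta\bphi)+o(1)=o(1).
\]
Hence $K(\zeta f)-\zeta Kf\to0$ in $L^2$. Now \eqref{garding} follows from the case $m=1$, applied to $\zeta f$.

\medskip\noindent\textbf{STEP 4}: \emph{Conclusion.} By \eqref{duhamel} and the polarized form of \eqref{koopman},
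\[
\frac d{ds}\Big(e^{2\gamma s}\|G(t-s)p(s)\|^2\Big)=-2e^{2\gamma s}\re\big(\dv\bu-\gamma p,\rho(t-s)p\big).
\]
The weight $\rho(t-s)=\det\nabla X_{t-s}$ is continuous on $\overline\cO$. We integrate in $s$ and replace $\dv\bu$ by $Kp$, using STEP 2. Then we apply \eqref{garding} for each $s$, together with Fatou's lemma. The result is
\[
\limsup e^{2\gamma t}\|p(t)\|^2\le\|G(t)\|^2\limsup\|p(0)\|^2 .
\]
With Lemma \ref{compact}(b), this gives equality in Theorem \ref{ess}(i). Formula \eqref{formula} follows from Theorem \ref{transport}(d). \qed

\section{Stationary Problem and Long-time Behavior}\label{static}

We prove Corollary \ref{longtime}. Let $\omega_\ess=\lim_{t\to\infty}t^{-1}\log\|e^{\cA t}\|_\ess$. Recall from \cite[Corollary IV.2.11]{EN} that if $\omega_0>\omega_\ess$, then the generator has an eigenvalue with real part $\omega_0$. Here $\omega_\ess\le\omega-\gamma_\cO$ by Theorem \ref{ess}(ii), and $\omega_0\le\omega$ by Theorem \ref{main}(iii).

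Suppose that $\cA\by=\mu\by$ with $\by\ne0$ and $\re\mu=\omega$. Then \eqref{sharpdiss} forces $\bu=0$, and so $v=0$. The momentum equation shows that $p$ is constant. The first and third components of the equation give $\mu p=0$ and $\mu w=0$, whence $\mu=0$. Testing (A.iii) with $(E\beta,\beta)$ gives $\Delta^2w=p$. So $\by$ is a multiple of $(1,0,w_*,0)$, and this state is indeed stationary.

If $\dv\bU\not\equiv0$, then $\omega>0$, because $\dv\bU$ has mean zero. There is then no eigenvalue with real part $\omega$, and (ii) follows.

If $\dv\bU=0$, the semigroup is contractive. A vector fixed by a Hilbert space contraction is also fixed by its adjoint. So the orthogonal complement of $(1,0,w_*,0)$ is invariant. On that subspace the essential growth bound is negative, and there is no imaginary eigenvalue. The growth bound there is thus negative, which proves (i).

Finally, if $\bU(x_0)=0$, then Theorem \ref{transport}(d) gives $\|e^{-tT}\|^2\ge e^{t\dv\bU(x_0)}$. Part (iii) follows from Theorem \ref{ess}(i) and the uniform boundedness principle. \qed

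\section{Appendix}

\begin{theorem}\label{transport}
Let $\cO$ be a bounded Lipschitz domain, and let $\bU\in\bH^1(\cO)$.
\begin{enumerate}
\item[(a)] $-T$ generates a $C_0$-semigroup $G(t)$ if and only if $\bU$ has bounded compression. In that case $\bU\cdot\bn\ge0$, each $G(t)$ is positive, and $G(t)1=1$. With $\rho(t)=G(t)^*1$,
\begin{equation}\label{koopman}
\|G(t)p\|^2=\int_\cO\rho(t)|p|^2\,dx,\qquad\|G(t)\|^2=\|\rho(t)\|_\infty .
\end{equation}
Moreover, $\|G(t)p\|_\infty\le\|p\|_\infty$ and $|G(t)^*p|\le\|p\|_\infty\,\rho(t)$ for bounded $p$.
\item[(b)] Suppose that $\bU\cdot\bn\ge0$ and $\dv(m\bU)\le2\omega m$, where $m>0$ and $m,1/m\in L^\infty(\cO)$. Then $-T$ is a generator, and $\|\sqrt m\,G(t)p\|\le e^{\omega t}\|\sqrt m\,p\|$.
\item[(c)] If $\bU\in\bV$, then $(Tp,\pi)=-(p,\dv(\pi\bU))$ for all $p\in D(T)$ and $\pi\in W^{1,4}(\cO)$.
\item[(d)] If $\bU\in\bV\cap\bW^{2,q}(\cO)$ with $q>3$, then the flow of $\bU$ preserves $\cO$, and
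\[
G(t)p=p\circ X_{-t},\qquad\rho(t)=\det\nabla X_t=\exp\int_0^t(\dv\bU)\circ X_s\,ds .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\bU$ is real, we may work with real functions. A subscript $\delta$ denotes mollification in $x$. The commutator lemma \cite[Lemma II.1]{DL} states that, for $\bU\in\bH^1$ and $p\in L^2$,
\begin{equation}\label{comm}
\bU\cdot\nabla p_\delta-(\bU\cdot\nabla p)_\delta\to0\quad\text{in }L^1_{\rm loc}(\cO),
\end{equation}
with local $L^1$ norms at most $C\|p\|$. Let $\Phi\in C^1(\R)$ have bounded derivative. Passing to the limit in $\bU\cdot\nabla\Phi(p_\delta)$ gives the chain rule
\begin{equation}\label{chain}
p\in D(T)\quad\Longrightarrow\quad\Phi(p)\in D(T)\ \text{ and }\ T\Phi(p)=\Phi'(p)Tp .
\end{equation}

\noindent\textbf{STEP 1}: \emph{Boundary cutoffs.} We construct compactly supported Lipschitz functions $0\le\chi_\eps\le1$ on $\cO$, converging pointwise to $1$, such that
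\begin{equation}\label{cutoff}
\int_\cO(\bU\cdot\nabla\chi_\eps)^+\,dx\to0\qquad\text{whenever }\bU\in\bH^1(\cO)\text{ and }\bU\cdot\bn\ge0 .
\end{equation}
In the $j$th boundary chart, after a rotation, $\cO$ is given by $x_3<\varphi(x')$. Let $\chi^j_\eps$ be the function $(\varphi(x')-x_3)/\eps-1$, truncated to $[0,1]$. Its gradient equals $-\eps^{-1}(-\nabla\varphi,1)$ in the strip $\eps<\varphi-x_3<2\eps$, and it vanishes elsewhere. Since $\bU(x',\varphi(x'))\cdot(-\nabla\varphi,1)\ge0$, in the strip we have
\[
(\bU\cdot\nabla\chi_\eps^j)^+\le\frac C\eps\,|\bU(x)-\bU(x',\varphi(x'))|\le\frac C\eps\int_{\varphi-2\eps}^{\varphi}|\partial_3\bU|\,dx_3 .
\]
So its integral is at most $C\int_{\{0<\varphi-x_3<2\eps\}}|\nabla\bU|$, which tends to zero.

Take a subordinate partition of unity $\{\theta_j\}$, with $\theta_0$ supported in $\cO$, and put $\chi_\eps=\theta_0+\sum_{j\ge1}\theta_j\chi^j_\eps$. Then
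\[
\nabla\chi_\eps=\sum_{j\ge1}\theta_j\nabla\chi^j_\eps+\sum_{j\ge1}(\chi^j_\eps-1)\nabla\theta_j,
\]
and \eqref{cutoff} follows.

\smallskip\noindent\textbf{STEP 2}: \emph{A weighted inequality.} By a weak solution we mean a weakly continuous $p:[0,\infty)\to L^2(\cO)$ such that $p_t+\bU\cdot\nabla p=0$ in $\mathcal D'((0,\infty)\times\cO)$. Assume that $\bU\cdot\bn\ge0$. Let $\mu:[0,t]\to L^\infty(\cO)$ be nonnegative, bounded and weak-$*$ continuous, with $\mu_s+\dv(\mu\bU)\le0$ in $\mathcal D'((0,t)\times\cO)$. We claim that every weak solution satisfies
\begin{equation}\label{weighted}
\int_\cO\mu(t)|p(t)|^2\le\int_\cO\mu(0)|p(0)|^2 .
\end{equation}
By time cutoffs and mollification,
\[
\Big[\int_\cO\mu\phi\Big]_0^t\le\int_0^t\!\!\int_\cO\mu\,(\phi_s+\bU\cdot\nabla\phi)
\]
for every nonnegative Lipschitz $\phi$ with compact support in $[0,t]\times\cO$. Take $\phi=\chi_\eps\Phi(p_\delta)$, where $\Phi(x)=Mx^2/(M+x^2)$. By \eqref{comm}, $\partial_sp_\delta+\bU\cdot\nabla p_\delta\to0$ in $L^1((0,t)\times\operatorname{supp}\chi_\eps)$. Letting $\delta\to0$, we get
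\[
\Big[\int_\cO\mu\chi_\eps\Phi(p)\Big]_0^t\le\int_0^t\!\!\int_\cO\mu\,\Phi(p)\,\bU\cdot\nabla\chi_\eps\le tM\|\mu\|_\infty\int_\cO(\bU\cdot\nabla\chi_\eps)^+ .
\]
Now let $\eps\to0$, and then $M\to\infty$.

\smallskip\noindent\textbf{STEP 3}: \emph{If all weak solutions satisfy $\|p(t)\|\le Me^{Kt}\|p(0)\|$, with fixed $M$ and $K$, then $-T$ is a generator.} Extend $\bU$ to $\R^3$, and approximate it in $\bH^1$ by smooth compactly supported fields. For bounded initial data, the solutions given by characteristics are uniformly bounded. Their pairings with any test function are equicontinuous in time. A subsequence therefore converges to a weak solution.

By the assumed bound and density, every $L^2$ datum has exactly one weak solution. The solution operators form a weakly continuous semigroup, which is therefore strongly continuous \cite[Theorem I.5.8]{EN}. Its generator is a restriction of $-T$. For $\xi>K$ the operator $\xi+T$ is injective, since otherwise a weak solution $e^{\xi t}p$ would violate the bound. Hence the generator equals $-T$.

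Part (b) now follows from \eqref{weighted} with $\mu(s)=e^{-2\omega s}m$.

\smallskip\noindent\textbf{STEP 4}: \emph{Bounded compression is sufficient.} Let $\rho$ satisfy \eqref{density}. We first show that $\bU\cdot\bn\ge0$. At almost every $x_0\in\partial\cO$ the boundary has a tangent plane, and the mean of $|\bU-\bU(x_0)|$ over $\cO\cap B_\eps(x_0)$ tends to zero \cite[Section 5.3]{EG}. Extend $\rho$ by zero. Then \eqref{density} says that $\rho_t=\dv(\rho\bU)$ on all of $\R^3$, with initial value $1_\cO$.

Along a sequence $\eps\to0$, the functions $\rho(\eps t,x_0+\eps x)$ converge weak-$*$ to some $\rho_0$. This limit vanishes outside the half-space $H=\{x\cdot\bn(x_0)<0\}$. It solves $\partial_t\rho_0=\bU(x_0)\cdot\nabla\rho_0$ with initial value $1_H$. So $\rho_0=1_H(x+t\bU(x_0))$, and this vanishes outside $H$ only if $\bU(x_0)\cdot\bn(x_0)\ge0$.

We can now use \eqref{weighted} with $\mu(s)=\rho(t-s)$. It gives $\|p(t)\|^2\le\|\rho(t)\|_\infty\|p(0)\|^2$ for $t\le t_0$. Iteration yields the bound required in STEP 3.

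\smallskip\noindent\textbf{STEP 5}: \emph{Bounded compression is necessary.} Let $-T$ generate $G(t)$, and let $p\in D(T)$. By \eqref{chain}, $\Phi(G(t)p)$ is a classical solution of the abstract Cauchy problem. Hence
\[
G(t)\Phi(p)=\Phi(G(t)p),
\]
and by density this holds for all real $p\in L^2$.

A constant $\Phi$ gives $G(t)1=1$. Approximating $|x|$ uniformly shows that $G(t)$ is positive. This yields the two pointwise bounds in (a), and also $\rho(t)=G(t)^*1\ge0$. For bounded $p$, choose $\Phi(x)=x^2$ on $[-\|p\|_\infty,\|p\|_\infty]$. Then $G(t)(p^2)=(G(t)p)^2$, and integration gives the first identity in \eqref{koopman} for such $p$. It follows that $\rho(t)$ is bounded, and that \eqref{koopman} holds in general.

Finally, $C^\infty(\overline\cO)\subset D(T)$, and $\frac d{dt}(G(t)\phi,1)=-(T\phi,\rho(t))$ for $\phi\in D(T)$. This is \eqref{density}, and (a) is proved.

\smallskip\noindent\textbf{STEP 6}: \emph{Tangent fields.} If $\bU\in\bV$, then \eqref{cutoff} applies to both $\bU$ and $-\bU$. So $\bU\cdot\nabla\chi_\eps\to0$ in $L^1$. For bounded $p\in D(T)$, testing with $\chi_\eps\pi$ gives (c), because $\pi$ is bounded. For general $p\in D(T)$, \eqref{chain} shows that the bounded functions $M\arctan(p/M)$ converge to $p$ in the graph norm. This proves (c).

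For (d), extend $\bU$ to a compactly supported field in $\bW^{2,q}(\R^3)\subset C^1$. Tangency means that $\bU\cdot\nabla1_\cO=0$ in $\mathcal D'(\R^3)$. By uniqueness for transport along a Lipschitz field, $1_\cO\circ X_t=1_\cO$ almost everywhere. Since $\cO$ is the interior of its closure, $X_t(\cO)=\cO$. The function $p\circ X_{-t}$ is a weak solution, and so it equals $G(t)p$ by STEP 2. A change of variables and Liouville's formula identify $\rho(t)$.
\end{proof}

\end{document}
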